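\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{\sc A one-point proof of propagation reversal on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Hupkes, Juki\'c, Stehl\'{\i}k and \v{S}v\'{\i}gler
that bistable fronts on a $k$-ary tree travel up the tree as soon as the
diffusion exceeds an explicit threshold. We prove it in one paragraph, with the
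same hypotheses and the same threshold, by evaluating the wave equation at a
single layer. No moving sub-solution is constructed and the parabolic comparison
principle is not used. Other choices of the evaluation point give their results
on pinning and on propagation for small diffusion, and hence the reversal of the
direction of propagation. The argument also yields an explicit bound on the
speed.
\end{abstract}

\section{Introduction}

This paper concerns the direction in which fronts move under the lattice
differential equation (LDE)
\begin{equation}\label{eq:lde}
  \dot u_i = d\big(u_{i-1}-(k+1)u_i+ku_{i+1}\big)+g(u_i;a),\qquad i\in\Z .
\end{equation}
The constants $d$ and $k$ are positive and $g$ is bistable, the model case being
\begin{equation}\label{eq:cubic}
  g(u;a)=u(1-u)(u-a),\qquad 0<a<1 .
\end{equation}
By a front we mean a solution
\begin{equation}\label{eq:front}
  u_i(t)=\Phi(i-ct),\qquad \Phi(-\infty)=0,\qquad \Phi(+\infty)=1
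\end{equation}
with a non-decreasing profile $\Phi$. For $k>1$, Hupkes, Juki\'c, Stehl\'{\i}k
and \v{S}v\'{\i}gler \cite{HJSS} identified three regimes for the sign of $c$.
\begin{enumerate}[(i)]
\item Weak diffusion pins the front, so that $c=0$
  (Proposition~\ref{prop:pin}).
\item For suitable larger $d$, the speed is negative if $a$ is close to $0$ and
  positive if $a$ is close to $1$ (Theorem~\ref{thm:small}).
\item Above an explicit threshold $d^*(a,k)$ the speed is negative, whatever the
  value of $a$ (Theorem~\ref{thm:large}).
\end{enumerate}
A front with $a$ close to $1$ therefore turns around as $d$ grows. Our aim is to
give short proofs of these statements. The main one is (iii), which has no
counterpart for $k=1$.

\paragraph{Layer solutions on trees}
For integer $k$, consider a tree whose vertices are arranged in layers $i\in\Z$,
each vertex having one parent in layer $i-1$ and $k$ children in layer $i+1$. On
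functions that depend only on the layer, the graph Laplacian acts as the
difference operator in \eqref{eq:lde}. The inequality $c<0$ then says that the
state $1$ spreads from children to parents. Nothing below requires $k$ to be an
integer.

\paragraph{Propagation through regular lattices}
For $k=1$, Keener \cite{Keener} showed that fronts are pinned when $d$ is small,
and found parameter regions near $a=0$ and $a=1$ in which they move. Existence of
fronts is due to Zinner \cite{Zinner} for $k=1$ and to Mallet-Paret \cite{MP} for
a class of equations containing \eqref{eq:lde}. The latter result defines the
speed $c$, and it is the only one that we use without proof.

\paragraph{Propagation through graphs}
Pinned and moving bistable fronts on finite trees were studied by Kouvaris, Kori
and Mikhailov \cite{KKM}. For the Fisher--KPP equation on a tree, Hoffman and
Holzer \cite{HH} computed the diffusion rate at which spreading stops. It
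contains the same factor $(\sqrt k-1)^{-2}$ as $d^*$.

Several papers have continued the work in \cite{HJSS}. Hupkes and Juki\'c
\cite{HJ} used spectral convergence to find the speed asymptotically as
$d\to\infty$, with error constants that are not explicit. Stehl\'{\i}k
\cite{Stehlik} determined the pinning region exactly for McKean's piecewise
linear nonlinearity. Recently Hupkes, Stehl\'{\i}k, \v{S}v\'{\i}gler and Yu
\cite{HSSY} extended the negativity of $c$ for large $d$ to periodically
branching trees, again by means of moving sub-solutions.

\paragraph{Comparison at one point}
The proof of (iii) in \cite[\S3, \S6]{HJSS} starts from the exponential profile
$A(1-l^{-\xi})$. A sub-solution has to satisfy a differential inequality on the
whole line, so the unbounded left tail is replaced by a constant, which is
attached through a cubic polynomial. The discrete Laplacian of the resulting
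function is analysed on five intervals, a speed is selected, and the residual is
estimated in three cases. The parabolic comparison principle then transfers the
sign of this speed to the front.

We bypass these steps. Since the profile is monotone, the sign of $c$ is decided
by the sign of the right-hand side of \eqref{eq:lde} at any one site where it
does not vanish. For large $d$ we take the site that maximizes
\[
  k^{i/2}\big(A-\Phi(i)\big),
\]
with $A$ slightly below $1$. Maximality bounds the two neighbouring values of
$\Phi$ from below, and no further information is needed. For small $d$ we take
the last site at which $\Phi\le A$.

The exponential profile, the level $A<1$ and the choice $l=\sqrt k$ all come from
\cite{HJSS}. The inequalities used for small $d$ are those of Keener
\cite{Keener}, as adapted in \cite{HJSS}. Inspecting an equation at a point of
contact with a test function is the classical device behind the sliding method
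\cite{BN}; see also the min--max formulas for front speeds in \cite{Hamel}. Our
contribution is the observation that here one contact point carries the entire
proof.

\paragraph{Organization}
The results are stated in \S\ref{sec:main} and the sign test is recorded in
\S\ref{sec:test}. Pinning, small $d$ and large $d$ are treated in
\S\ref{sec:pin}, \S\ref{sec:small} and \S\ref{sec:large}, which are independent
of each other. Two refinements follow in \S\ref{sec:ref}. We do not revisit the
results of \cite{HJSS} on spatial chaos or the explicit boundary curves for the
cubic.

\section{Main results}\label{sec:main}

We work under the hypotheses of \cite{HJSS}, of which the first is in force
throughout. A prime on $g$ denotes the derivative in its first argument.
\begin{itemize}
\item[(Hg)] The function $g$ is $C^1$ on $\R\times[0,1]$. For $a\in[0,1]$, the
  function $g(\cdot;a)$ vanishes at $0$, $a$ and $1$, is positive on
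  $(-\infty,0)\cup(a,1)$ and is negative on $(0,a)\cup(1,\infty)$. For
  $a\in(0,1)$ we have $g'(0;a)<0$, $g'(1;a)<0$ and $g'(a;a)>0$.
\item[(Hg1)] The derivative $\partial_a g$ is negative on $(0,1)\times(0,1)$.
\item[(Hg2)] Each $g(\cdot;a)$ is $C^2$, with $g'(0;0)=g'(1;1)=0$ and
  $g''(1;1)<0<g''(0;0)$. If $a\in(0,1)$ is sufficiently close to $0$ or to $1$,
  then $g''(\cdot;a)$ has exactly one zero.
\end{itemize}
The sign conditions at the endpoints $a\in\{0,1\}$ enter only in items (i) and
(iv) of Theorem~\ref{thm:small}; the original proof uses them too, see
\cite[Lem.~5.3]{HJSS}. We set $\cH=(0,1)\times(0,\infty)$ and
\[
  \Delta_k[\Phi](\xi)=\Phi(\xi-1)-(k+1)\Phi(\xi)+k\Phi(\xi+1),
\]
so that a front \eqref{eq:front} is described by
\begin{equation}\label{eq:mfde}
  -c\Phi'(\xi)=d\Delta_k[\Phi](\xi)+g\big(\Phi(\xi);a\big),
  \qquad \Phi(-\infty)=0,\qquad \Phi(+\infty)=1 .
\end{equation}
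For $c=0$ the left-hand side is read as zero and $\Phi$ may be discontinuous.

\begin{proposition}[{\cite[Thm.~2.1]{MP}}]\label{prop:MP}
Assume (Hg) and let $(a,d)\in\cH$ and $k>0$. There is exactly one speed
$c=c(a,d,k)$ for which \eqref{eq:mfde} has a non-decreasing solution
$\Phi:\R\to[0,1]$. If $c\ne0$, then $\Phi$ is $C^1$ and $\Phi'>0$.
\end{proposition}

Statements about positive speeds can be reduced to statements about negative
speeds by the reflection of \cite[Lem.~2.2]{HJSS}. Put
\begin{equation}\label{eq:tilde}
  \tilde k=1/k,\qquad \tilde a=1-a,\qquad \tilde d=dk,\qquad
  \tilde g(v;\tilde a)=-g(1-v;a).
\end{equation}
Each of the three hypotheses passes from $g$ to $\tilde g$. We write $\tilde c$
for the speed belonging to $\tilde g$.

\begin{lemma}\label{lem:sym}
Under (Hg) we have $\tilde c(\tilde a,\tilde d,\tilde k)=-c(a,d,k)$.
\end{lemma}
\begin{proof}
The non-decreasing function $\tilde\Phi(\xi)=1-\Phi(-\xi)$ satisfies
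$\tilde d\Delta_{\tilde k}[\tilde\Phi](\xi)=-d\Delta_k[\Phi](-\xi)$. It therefore
solves \eqref{eq:mfde} for the data \eqref{eq:tilde} with speed $-c$.
\end{proof}

\subsection{Pinned waves}

Pinning is governed by the two positive quantities
\begin{equation}\label{eq:dpm}
  d^-(a)=\max_{v\in[a,1]}\frac{g(v;a)}{v},\qquad
  d^+(a,k)=\max_{v\in[0,a]}\frac{-g(v;a)}{k(1-v)} .
\end{equation}

\begin{proposition}[{cf.\ \cite[Prop.~2.3]{HJSS}}]\label{prop:pin}
Assume (Hg) and let $(a,d)\in\cH$ and $k>0$. If $d<d^+(a,k)$ then
$c(a,d,k)\ge0$, and if $d<d^-(a)$ then $c(a,d,k)\le0$. Hence the front is pinned
when both inequalities hold.
\end{proposition}

\subsection{Propagating waves}

We begin with the main theorem.

\begin{theorem}[{cf.\ \cite[Thm.~2.5]{HJSS}}]\label{thm:large}
Assume (Hg) and let $a\in(0,1)$ and $k>1$. Then $c(a,d,k)<0$ whenever
\begin{equation}\label{eq:dstar}
  d>d^*(a,k):=(1-k^{-1/2})^{-2}\,d^+(a,k)
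  =\frac{1}{(\sqrt k-1)^2}\max_{v\in[0,a]}\frac{-g(v;a)}{1-v}.
\end{equation}
\end{theorem}

The companion result for small $d$ involves the slope
\[
  d^\diamond(A;a)=\inf\big\{d>0:\ g(v;a)+d(k+1)(A-v)\ge g(A;a)
  \text{ for all } v\in[0,A]\big\}
\]
and the regions
\begin{align*}
  \cD^-(k)=\cD^-_g(k)&=\big\{(a,d)\in\cH:\ d^\diamond(A;a)<d<g(A;a)/A
  \text{ for some } A\in(a,1)\big\},\\
  \cD^+(k)&=\big\{(a,d)\in\cH:\ (\tilde a,\tilde d)\in
  \cD^-_{\tilde g}(\tilde k)\big\}.
\end{align*}

\begin{theorem}[{cf.\ \cite[Thm.~2.6]{HJSS}}]\label{thm:small}
Assume (Hg) and let $k>0$.
\begin{enumerate}[(i)]
\item Neither $\cD^-(k)$ nor $\cD^+(k)$ is empty.
\item The speed is negative on $\cD^-(k)$ and positive on $\cD^+(k)$.
\item Assume also (Hg1). If $(a,d)\in\overline{\cD^-(k)}\cap\cH$, then
  $c(a',d,k)<0$ for $0<a'<a$. If $(a,d)\in\overline{\cD^+(k)}\cap\cH$, then
  $c(a',d,k)>0$ for $a<a'<1$.
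\item Assume also (Hg2). There is $\delta\in(0,1)$ such that the point
  $\big(a,g'(a;a)/(k+1)\big)$ lies in $\cD^-(k)$ for $0<a<\delta$ and in
  $\cD^+(k)$ for $1-\delta<a<1$.
\end{enumerate}
\end{theorem}

The proof of (i) shows that $\cD^+(k)$ contains a point $(a,d)$ for every $a$
close to $1$. For such $a$ and for $k>1$, the speed is thus zero for small $d$,
positive for some larger $d$, and negative beyond $d^*(a,k)$.

\subsection{Refinements}

The proof of Theorem~\ref{thm:large} gives two further statements at little
cost. The second contains the criteria for $c<0$ in both theorems above.

\begin{proposition}\label{prop:ref}
Assume (Hg) and let $(a,d)\in\cH$ and $k>0$.
\begin{enumerate}[(i)]
\item If $k>1$ and $d>d^*(a,k)$, then
\[
  c(a,d,k)\le-\frac{2(\sqrt k-1)^2}{\log k}\,\big(d-d^*(a,k)\big).
\]
\item We have $c(a,d,k)<0$ if there are $l>1$ and $A\in(0,1)$ such that
\begin{equation}\label{eq:general}
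  g(v;a)+d\Big[\Big(k+1-\frac kl\Big)(A-v)-\min\{l(A-v),A\}\Big]>0
  \qquad\text{for all } v\in[0,A].
\end{equation}
\end{enumerate}
\end{proposition}

\section{A pointwise sign test}\label{sec:test}

From now on $(c,\Phi)$ is the front of Proposition~\ref{prop:MP}, and we write
$g(v)$ for $g(v;a)$ when $a$ is fixed. Denote the right-hand side of the wave
equation by
\[
  \cR(\xi)=d\Delta_k[\Phi](\xi)+g\big(\Phi(\xi)\big).
\]

\begin{lemma}\label{lem:test}
If $\cR(\xi)>0$ for one $\xi\in\R$, then $c<0$. If $\cR(\xi)<0$ for one
$\xi\in\R$, then $c>0$.
\end{lemma}
\begin{proof}
For $c=0$ we have $\cR\equiv0$. For $c\ne0$ we have $\cR=-c\Phi'$ with
$\Phi'>0$.
\end{proof}

\section{Pinned waves}\label{sec:pin}

Here the test point is one at which $\Phi$ takes a prescribed value.

\begin{proof}[Proof of Proposition~\ref{prop:pin}]
We may assume $c\neq0$. Then $\Phi$ is continuous, so each $v\in(0,1)$ equals
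$\Phi(\xi)$ for some $\xi$. From $0\le\Phi(\xi-1)\le v\le\Phi(\xi+1)\le1$ we
obtain
\[
  g(v)-dv\le\cR(\xi)\le g(v)+dk(1-v).
\]
If $d<d^-(a)$, the lower bound is positive for some $v$. If $d<d^+(a,k)$, the
upper bound is negative for some $v$. Now apply Lemma~\ref{lem:test}.
\end{proof}

\section{Small \texorpdfstring{$d$}{d} regime}\label{sec:small}

Here the test point is the last site at which $\Phi\le A$. It leads to the
function
\[
  F_A(v;a,d)=g(v;a)+d\big(kA-(k+1)v\big).
\]
We first express $\cD^-(k)$ in terms of $F_A$. The statement is that of
\cite[Prop.~5.2]{HJSS}.

\begin{lemma}\label{lem:F}
A pair $(a,d)\in\cH$ lies in $\cD^-(k)$ if and only if $F_A(\cdot;a,d)>0$ on
$[0,A]$ for some $A\in(0,1)$.
\end{lemma}
\begin{proof}
If $d^\diamond(A;a)<d<g(A)/A$, then for $v\in[0,A]$ we have
\[
  F_A(v)=g(v)+d(k+1)(A-v)-dA\ge g(A)-dA>0 .
\]
Conversely, let $F_A>0$ on $[0,A]$. For $\kappa\in(0,dk)$ close to $dk$, the
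function $G(v)=g(v)-dv+\kappa(A-v)$ is also positive on $[0,A]$. Since $G(1)<0$,
its first positive zero $B$ lies in $(A,1)$. The identity $G(B)=0$ gives
$g(B)>dB$, and in particular $B>a$. The inequality $G\ge G(B)$ on $[0,B]$ gives
$d^\diamond(B;a)\le(d+\kappa)/(k+1)<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
It suffices to treat $\cD^-(k)$. The claims for $\cD^+(k)$ then follow from
Lemma~\ref{lem:sym}, noting for (iv) that $d=g'(a;a)/(k+1)$ is equivalent to
$\tilde d=\tilde g'(\tilde a;\tilde a)/(\tilde k+1)$.

\emph{Item (ii).} Take $A$ from Lemma~\ref{lem:F} and let $n$ be the largest
integer with $\Phi(n)\le A$. Since $\Phi(n-1)\ge0$ and $\Phi(n+1)>A$, we have
$\cR(n)\ge F_A(\Phi(n))>0$. Lemma~\ref{lem:test} gives $c<0$.

\emph{Item (iii).} Approximate $(a,d)$ by points of $\cD^-(k)$ and pass to a
subsequence along which the associated levels converge. This yields $A\in[a,1]$
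with $F_A(\cdot;a,d)\ge0$ on $[0,A]$, and $A<1$ because $F_1(1;a,d)=-d$. For
$0<a'<a$, the function $F_A(\cdot;a',d)$ is positive on $(0,A]$ by (Hg1) and
equals $dkA>0$ at $0$. Hence $(a',d)\in\cD^-(k)$ and (ii) applies.

\emph{Items (i) and (iv).} Take $A=\frac12$ and write $s=d(k+1)$ and
$\theta=k/(2k+2)$, so that
\[
  F_A(v)=g(v;a)+s(\theta-v).
\]
As $g(\cdot;0)>0$ on $[\theta,\frac12]$, there is $\varepsilon\in(0,\theta)$ such
that $g>\varepsilon$ on $[\theta,\frac12]\times[0,\varepsilon]$. For
$a,s\in(0,\varepsilon]$ it follows that $F_A>0$ on $[\theta,\frac12]$, and
$F_A>0$ on $[a,\theta)$ because $g\ge0$ there. Only the interval $[0,a]$ remains.

For (i), fix $s=\varepsilon$. The minimum of $F_A$ over $[0,a]$ tends to
$\varepsilon\theta>0$ as $a\downarrow0$, so $(a,d)\in\cD^-(k)$ for all small $a$.

For (iv), take $s=g'(a;a)$, which lies in $(0,\varepsilon]$ for small $a$ since
$g'(0;0)=0$. Because $g(a)=0$ and $g(\frac12)>s$, the derivative $g'$ exceeds $s$
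somewhere in $(a,\frac12)$. As $g'(a)=s$ and $g'(1)<0$, it has an interior
maximum on $[a,1]$. The only zero of $g''$ thus lies in $(a,1)$, and $g'$ is
monotone on $[0,a]$. Since $g'(0)<0<s$, we get $g'\le s$ on $[0,a]$. On this
interval we conclude that $g(v)\ge s(v-a)$ and $F_A(v)\ge s(\theta-a)>0$.
\end{proof}

\section{Large \texorpdfstring{$d$}{d} regime}\label{sec:large}

Here the test point is the maximum of an exponentially weighted profile.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $l=\sqrt k>1$. The assumption $d>d^*(a,k)$ says that $d(l-1)^2(1-v)+g(v)>0$
on the compact interval $[0,a]$. Since $g>0$ on $(a,1)$, we can therefore choose
$A\in(a,1)$ so close to $1$ that
\begin{equation}\label{eq:A}
  d(l-1)^2(A-v)+g(v)>0\qquad\text{for all } v\in[0,A].
\end{equation}
Write $w_i=A-\Phi(i)$ for $i\in\Z$. The sequence $l^iw_i$ is negative for
$i\gg0$, is positive for $i\ll0$, and tends to zero as $i\to-\infty$. Hence it
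attains a positive maximum at some $n\in\Z$, where
\begin{equation}\label{eq:max}
  w_n>0,\qquad w_{n-1}\le l\,w_n,\qquad w_{n+1}\le w_n/l .
\end{equation}
Consequently
\begin{equation}\label{eq:lap}
  \Delta_k[\Phi](n)=(k+1)w_n-w_{n-1}-kw_{n+1}
  \ge\Big(k+1-l-\frac kl\Big)w_n=(l-1)^2w_n .
\end{equation}
Applying \eqref{eq:A} to $v=\Phi(n)\in[0,A)$ gives $\cR(n)>0$, so $c<0$ by
Lemma~\ref{lem:test}.
\end{proof}

\section{Refinements}\label{sec:ref}

Both parts of Proposition~\ref{prop:ref} are variations on the preceding proof.

\begin{proof}[Proof of Proposition~\ref{prop:ref}]
(i) Theorem~\ref{thm:large} gives $c\ne0$, so $\Phi$ is $C^1$. Let $l=\sqrt k$
and $A\in(a,1)$, and maximize $l^\xi(A-\Phi(\xi))$ over $\xi\in\R$ rather than
over $\Z$. At a maximum point we have $v:=\Phi(\xi)<A$ and
$\Phi'(\xi)=(A-v)\log l$, while $\Delta_k[\Phi](\xi)\ge(l-1)^2(A-v)$ as in
\eqref{eq:lap}. Dividing \eqref{eq:mfde} by $A-v$ yields
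\[
  -c\log l\ \ge\ d(l-1)^2+\frac{g(v)}{A-v}
  \ \ge\ d(l-1)^2-\max_{y\in[0,a]}\frac{-g(y)}{A-y}.
\]
The right-hand side tends to $(l-1)^2\big(d-d^*(a,k)\big)$ as $A\uparrow1$.

(ii) An index $n$ satisfying \eqref{eq:max} exists for any $l>1$ and
$A\in(0,1)$. In addition $w_{n-1}\le A$, because $\Phi\ge0$. Hence $\cR(n)$ is at
least the left-hand side of \eqref{eq:general} at $v=\Phi(n)$, and
Lemma~\ref{lem:test} applies.
\end{proof}

For $k>1$ and $l=\sqrt k$, condition \eqref{eq:general} follows from
\eqref{eq:A}. Its left-hand side is also at least $F_A(v)-dk/l$, so at each point
of $\cD^-(k)$ it holds for large $l$. Other values of $l$ reach parameters that
neither theorem covers.

\begin{example}
Take the cubic \eqref{eq:cubic} with $a=\frac25$ and $k=2$. A point $(a,d)$ of
$\cD^-(2)$ has $d<d^-(a)=0.09$, whereas Theorem~\ref{thm:large} requires
$d>(3+2\sqrt2)/25\approx0.233$. With $l=2$, condition \eqref{eq:general} reads
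\[
  g(v)+d\max\{0,A-2v\}>0\qquad\text{for all } v\in[0,A].
\]
This is automatic for $v>a$. For $v\in[0,a]$ we have
\[
  -g(v)=v(1-v)\big(\tfrac25-v\big)\le\tfrac14\cdot\tfrac25\,(1-2v),
  \qquad 1-2v\ge\tfrac15 .
\]
Choosing $A$ close to $1$, we conclude that $c(\frac25,d,2)<0$ for every
$d>0.1$.
\end{example}

\end{document}
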